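\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}\newcommand{\bH}{\mathbf H}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bU}{\mathbf U}\newcommand{\bY}{\mathbf Y}
\newcommand{\bb}{\mathbf b}\newcommand{\be}{\mathbf e}\newcommand{\bg}{\mathbf g}
\newcommand{\bj}{\mathbf j}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\C}{\operatorname{\mathbf{curl}}}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
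\newcommand{\cA}{\mathcal A}\newcommand{\cK}{\mathcal K}\newcommand{\cU}{\mathcal U}
\newcommand{\sG}{\mathsf G}\newcommand{\sK}{\mathsf K}\newcommand{\sS}{\mathsf S}
\newcommand{\ol}{\overline}\newcommand{\wh}{\widehat}

\title{\bf Locking of energy preserving finite element methods for the dynamical incompressible magnetohydrodynamics equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study energy preserving mixed finite element methods (FEMs) for the three-dimensional incompressible magnetohydrodynamics (MHD) equations when the magnetic Reynolds number satisfies $h^{-1}\ll R_m\ll h^{-2}$. In this range the mesh resolves the resistive length $R_m^{-1/2}$. We prove that the methods lock: for all finite energy data, and almost surely under a perturbation of the magnetic source that may be smaller than every power of $h$, the computed velocity avoids an open set of values. The perturbation can model rounding errors, or it can be one fixed smooth function, with exact arithmetic. For the linearized lowest order method on the uniform mesh of a cube, the computed velocity converges to zero. It therefore misses every Leray--Hopf solution with nonzero initial velocity. The same happens for every polynomial degree, with linearized or fully implicit time stepping, on suitable shape regular meshes. Imposing the divergence constraint exactly does not help, and a method that also conserves magnetic helicity fails as well.
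\end{abstract}

\section{Introduction}

The subject of this paper is the dynamical incompressible MHD system
\begin{equation}\label{pde}
\left\{\begin{aligned}
&\partial_t\bu-R_e^{-1}\Delta\bu+\bu\cdot\nabla\bu+\nabla p-\C\bB\times\bB=\mathbf f,\\
&\partial_t\bB+R_m^{-1}\C\C\bB-\C(\bu\times\bB)=\C\bg,\\
&\nabla\cdot\bu=\nabla\cdot\bB=0
\end{aligned}\right.
\end{equation}
in $\Omega_T=\Omega\times(0,T)$, $\Omega=(0,1)^3$, with boundary and initial conditions
\begin{equation}\label{bc}
\bu=\mathbf 0,\quad \bB\cdot\mathbf n=0,\quad \C\bB\times\mathbf n=\mathbf 0\quad\text{on }\partial\Omega,
\qquad (\bu,\bB)|_{t=0}=(\bu_0,\bB_0).
\end{equation}
Here $\bu$, $p$ and $\bB$ are the velocity, pressure and magnetic field, $\mathbf f$ is a body force, and $\bg$ is an imposed electromotive force. The coupling number is one. The Reynolds number $R_e$ is fixed and the magnetic Reynolds number $R_m$ is large. We assume that $\bu_0,\bB_0\in\mathbf L^2$ are solenoidal with zero normal trace, that $\mathbf f\in C([0,T];\mathbf L^2)$, and that $\bg\in C([0,T];\bH^1_0)$.

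Which properties of \eqref{pde} a method must keep in order to avoid nonphysical solutions has been debated since Brackbill and Barnes \cite{BB}. Sch\"otzau \cite{Sch} and Prohl \cite{Pro} use edge elements and impose $\nabla\cdot\bB=0$ weakly. Hu, Ma and Xu \cite{HMX} and Hiptmair et al.\ \cite{HLMZ} impose it exactly. The methods of \cite{HLX,GG} also conserve helicity. Gao and Qiu \cite{GQ} introduced a linearized, energy preserving edge element method and proved its convergence under low regularity. They observed that no nonphysical solution of \eqref{pde} had been traced to the weak constraint, and found their method as good in computations as exactly divergence free ones.

The error estimates for these methods \cite{GQ,GQS,BHM} concern fixed $R_m$. Estimates that are uniform in $R_m$ are known for stabilized methods \cite{BDV,DDP,BGPZ,Yu}; see \cite{HH} for the linear advection problem. For unstabilized methods at large $R_m$, spurious oscillations are reported in \cite{BGPZ}. Spurious growth on the mesh scale is familiar from dynamo simulations \cite{Bra} and from energy conserving schemes in meteorology \cite{Hol}. Finite element spectra of the dynamo operator are studied in \cite{BHLZ}. None of these works determines what the nonlinear methods converge to when $hR_m$ is large.

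We address this question for three discretizations of the magnetic field: a weakly divergence free one, an exactly divergence free one, and a helicity conserving one. Let $\cU$ be the set of constant velocities for which the discrete induction equation has a growing Fourier mode. Our main result, Theorem~\ref{main}, says that the computed velocity takes values in a compact subset of $\cU$ only on a set of vanishing measure. It holds for all data, almost surely after an arbitrarily small smooth perturbation of $\bg$, and it needs no regularity of the exact solution. If $\cU$ contains all small nonzero vectors, the computed velocity converges to zero. By Theorem~\ref{sets}, this is the case for the lowest order method of \cite{GQ} on the uniform mesh, and for every degree on other meshes. Thus the method does more than lose accuracy: it stops the fluid.

A growing mode does not by itself imply this, because the rest of the nonlinear solution could act as a controller that keeps the mode small. We exclude that by counting. The outside influences a cube of $R^3$ cells through $O(R^2)$ unknowns per step, whereas the number of growing modes inside is almost $R^3$. The argument adapts two classical ideas, the volume estimate for orbits near an unstable set \cite{BR} and the determination of a viscous flow by few parameters \cite{FP}.

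Section~\ref{s2} describes the methods. Section~\ref{s3} states the main results and proves the locking theorem. Section~\ref{s4} computes the growing modes, and Section~\ref{s5} contains concluding remarks.

\section{Three energy preserving mixed FEMs}\label{s2}

\subsection{Preliminaries}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. Let $\mathcal T$ be a $\Z^3$-periodic tetrahedral mesh of $\R^3$ that subdivides each unit cube, called a \emph{cell}. The \emph{uniform mesh} cuts each cell into six tetrahedra around the diagonal $(1,1,1)$. On $\Omega$ we use the mesh $h\mathcal T$, where $h=1/M$ and $M\in\mathbb N$. The time step is $\tau=\sigma h$ with $\sigma>0$ fixed, and $t_n=n\tau$. For simplicity $T/\sigma$ is an integer.

As in \cite{GQ}, let $\mathbf X_h\times M_h\subset\bH^1_0\times L^2_0$ be a Taylor--Hood pair that satisfies the inf-sup condition. Any other stable conforming pair with a local basis, such as the MINI element, would do. Let $\mathbf V_h\subset\mathbf X_h$ be the discretely divergence free subspace. If $\bv\in\mathbf V_h$ and $(\nabla\bv,\nabla\bz)=(\bF,\bz)$ for all $\bz\in\mathbf V_h$, then
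\begin{equation}\label{stokes}
\|\bv\|_{L^\infty}+\|\bv\|_{W^{1,3}}\le C\|\bF\|.
\end{equation}
This standard bound follows from $H^2$ regularity of the Stokes problem on a convex polyhedron \cite{Dau}, the first order error estimate and inverse inequalities; cf.\ \cite{HR}.

Let $\bQ_h$ be the first kind N\'ed\'elec space of order $k\ge1$, and let $\bQ_h^0$ be its subspace with zero tangential trace. Let $P_h$ be the $L^2$ projection onto $\bQ_h^0$. Let $\mathbf D_h\supset\C\bQ_h^0$ be the matching Raviart--Thomas space with zero normal trace. Define $\C_h:\mathbf D_h\to\bQ_h^0$ by $(\C_h\bB,\bF)=(\bB,\C\bF)$ for $\bF\in\bQ_h^0$.

For $\alpha\in[\frac12,1]$ and $\iota\in\{0,1\}$ we put
\[
D_\tau v^n=\frac{v^n-v^{n-1}}\tau,\qquad \ol v^n=v^{n-1}+\alpha(v^n-v^{n-1}),\qquad \wh v^n=v^{n-1}+\iota\alpha(v^n-v^{n-1}).
\]
The time stepping is \emph{linearized} if $\iota=0$ and \emph{fully implicit} if $\iota=1$.

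\subsection{The mixed FEMs}

Each method is given by a magnetic space $\bY_h$, a discrete current $J_h$ and an operator $H_h$:
\[
\begin{array}{l|ccc}
&\bY_h&J_h&H_h\\\hline
\text{Method I}&\bQ_h&\C&\mathrm{id}\\
\text{Method II}&\mathbf D_h&\C_h&\mathrm{id}\\
\text{Method III}&\mathbf D_h&\C_h&P_h
\end{array}
\]
Let $b(\bw;\bu,\bv)=\frac12[(\bw\cdot\nabla\bu,\bv)-(\bw\cdot\nabla\bv,\bu)]$. We seek $(\bu_h^n,p_h^n,\bB_h^n)\in\mathbf V_h\times M_h\times\bY_h$ such that
\begin{align}
(D_\tau\bu_h^n,\bv)+R_e^{-1}(\nabla\ol\bu_h^n,\nabla\bv)+b(\wh\bu_h^n;\ol\bu_h^n,\bv)-(p_h^n,\nabla\cdot\bv)
&=(J_h\ol\bB_h^n\times H_h\wh\bB_h^n+\mathbf f^n,\bv),\label{fem1}\\
(D_\tau\bB_h^n,\bC)+R_m^{-1}(J_h\ol\bB_h^n,J_h\bC)&=(\ol\bu_h^n\times H_h\wh\bB_h^n+\bg^n,J_h\bC)\label{fem2}
\end{align}
for all $\bv\in\mathbf X_h$ and $\bC\in\bY_h$. Here $\mathbf f^n=\mathbf f(t_n)$ and $\bg^n=\bg(t_n)$. The initial values are any $L^2$-bounded approximations of $\bu_0,\bB_0$. The linearized system has a unique solution. The fully implicit one has a solution by \eqref{energy} below and Brouwer's theorem, and we select one by a fixed Borel rule. We write $\ol\bu_h$ for the function equal to $\ol\bu_h^n$ on $(t_{n-1},t_n]$.

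\begin{remark}
Method I with $\alpha=\frac12$ and $\iota=0$ is the method of \cite{GQ}. Methods II and III use the magnetic discretizations of \cite{HMX} and \cite{HLX}. In both, $D_\tau\bB_h^n=\C\bE^n$ with
\begin{equation}\label{E}
\bE^n=P_h\big(\ol\bu_h^n\times H_h\wh\bB_h^n-R_m^{-1}J_h\ol\bB_h^n+\bg^n\big),
\end{equation}
so $\nabla\cdot\bB_h=0$ is preserved exactly. For Method III with $\alpha=\frac12$, $\iota=1$, $\bg=\mathbf 0$ and $R_m=\infty$, we have $(\bE^n,\ol\bB_h^n)=0$. This is conservation of magnetic helicity.
\end{remark}

\subsection{The unstable velocities}

Let $\bQ$, $\bY$, $P$, $J$, $H$ be the corresponding spaces and operators for the mesh $\mathcal T$ of $\R^3$, with the $L^2(\R^3)$ norm. For a constant vector $\bU$ define $L_\bU\bB=J^*(\bU\times H\bB)$ on $\bY$. Rescale $x$ and $t$ by $h$ and put $\eta=(hR_m)^{-1}$. With the velocity frozen to $\bU$, equation \eqref{fem2} becomes
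\begin{equation}\label{frozen}
\begin{gathered}
\bB^n=\sG\bB^{n-1}+\sigma\sK^{-1}J^*\bg^n,\\
\sK=I+\alpha\sigma(\eta J^*J-\iota L_\bU),\qquad \sG=I+\sigma\sK^{-1}(L_\bU-\eta J^*J).
\end{gathered}
\end{equation}
The operator $\sK$ is invertible if $\iota\alpha\sigma\|L_\bU\|<1$. All these operators commute with lattice translations. On \emph{Bloch waves}, which satisfy $\bB(x+m)=e^{i\theta\cdot m}\bB(x)$ for $m\in\Z^3$, they act by matrices that depend smoothly on $\theta$. The spectrum is the union of the eigenvalues of these matrices. Let $d$ be the number of magnetic unknowns per cell, and let $\rho=\rho(\bU,\eta)$ be the spectral radius of $\sG$. It is continuous in $(\bU,\eta)$.

The open set of \emph{unstable velocities} is
\[
\cU=\{\bU\in\R^3:\ \iota\alpha\sigma\|L_\bU\|<1,\ \rho(\bU,0)>1\}.
\]
By \eqref{frozen}, $\rho(\bU,0)>1$ if and only if $L_\bU$ has a spectral value $\lambda$ with
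\begin{equation}\label{crit}
2\operatorname{Re}\lambda>(2\iota\alpha-1)\sigma|\lambda|^2 .
\end{equation}
For the exact equation a constant velocity only translates $\bB$, so all such growth is spurious.

\section{Analysis of the mixed FEMs}\label{s3}

\subsection{Stability analysis}

\begin{theorem}\label{stab}
The pair $\bz^n=(\bu_h^n,\bB_h^n)$ satisfies
\begin{multline}\label{energy}
\|\bz^n\|^2-\|\bz^{n-1}\|^2+(2\alpha-1)\|\bz^n-\bz^{n-1}\|^2
+2\tau R_e^{-1}\|\nabla\ol\bu_h^n\|^2+2\tau R_m^{-1}\|J_h\ol\bB_h^n\|^2\\
=2\tau(\mathbf f^n,\ol\bu_h^n)+2\tau(\bg^n,J_h\ol\bB_h^n).
\end{multline}
With $C$ independent of $h$ and $R_m\ge1$,
\begin{gather}
\max_n\|\bz^n\|^2+\sum_n\tau\big(\|\nabla\ol\bu_h^n\|^2+R_m^{-1}\|J_h\ol\bB_h^n\|^2\big)\le C,\label{bound}\\
\sum_n\tau\|\ol\bu_h^{n+1}-\ol\bu_h^n\|^2\le C(h^2R_m)^{1/3}.\label{modulus}
\end{gather}
\end{theorem}

\begin{proof}
Take $\bv=\ol\bu_h^n$ and $\bC=\ol\bB_h^n$. The coupling terms cancel, which gives \eqref{energy}. The term $(\bg,J_h\bC)$ equals $(\C\bg,\bC)$ in Method I and $(\C P_h\bg,\bC)$ otherwise. A commuting quasi-interpolant \cite{EG} and an inverse inequality give $\|\C P_h\bg\|\le C\|\bg\|_{H^1}$. Hence \eqref{bound} follows.

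Let $\bw=\ol\bu_h^{n+1}-\ol\bu_h^n=\tau(\alpha D_\tau\bu_h^{n+1}+(1-\alpha)D_\tau\bu_h^n)$ and $r>0$. Let $\bv\in\mathbf V_h$ solve $(\bv,\bz)+r^2(\nabla\bv,\nabla\bz)=(\bw,\bz)$ for $\bz\in\mathbf V_h$. Then $\|\bv\|\le\|\bw\|$ and $\|\bw-\bv\|\le r\|\nabla\bw\|$. By \eqref{stokes}, $\|\bv\|_{L^\infty}+\|\bv\|_{W^{1,3}}\le Cr^{-2}\|\bw\|$. Therefore \eqref{fem1}, \eqref{bound} and H\"older's inequality give
\[
|(D_\tau\bu_h^i,\bv)|\le Cr^{-2}\|\bw\|F^i,\qquad F^i=1+\|\nabla\ol\bu_h^i\|+\|J_h\ol\bB_h^i\|.
\]
From $\|\bw\|^2=(\bw,\bw-\bv)+(\bw,\bv)$ we get $\|\bw\|\le r\|\nabla\bw\|+C\tau r^{-2}(F^n+F^{n+1})$. Square, sum over $n$, and choose $r^6=h^2R_m$.
\end{proof}

\subsection{Locking of the mixed FEMs}

For each $K\in\mathcal T$ choose an orthonormal basis $\phi_{K,a}$ of $\mathbb P_k(K)^3$, and fields $\psi_{K,a}\in C_c^\infty(K)^3$ with $(\psi_{K,a},\phi_{K,a'})=\delta_{aa'}$. Make the same choice in every cell. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$ and put
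\[
\zeta_h(x,t)=\sum_{t_n\le T}\ \sum_{hK\subset\ol\Omega}\ \sum_a\xi_{h,n,K,a}\,\chi\Big(\frac{t-t_n}\tau\Big)\psi_{K,a}\Big(\frac xh\Big),
\]
where the $\xi$ are independent standard Gaussian variables. Almost surely $\max_{n,K,a}|\xi_{h,n,K,a}|\le h^{-1}$ for all small $h$, and then $\|\zeta_h\|_{C^m}\le C_mh^{-m-1}$. We perturb the source in one of two ways.
\begin{enumerate}
\item[(P1)] \emph{Rounding errors.} On the mesh $h\mathcal T$, replace $\bg$ by $\bg+\varepsilon_h\zeta_h$, where $\exp(-\log^2h)\le\varepsilon_h\le h^3$ for small $h$.
\item[(P2)] \emph{Fixed data and exact arithmetic.} In both \eqref{pde} and \eqref{fem2}, replace $\bg$ by $\bg+\gamma$, where $\gamma=\sum_{M\ge M_0}\exp(-\log^2M)\,\zeta_{1/M}$.
\end{enumerate}
The function $\gamma$ does not depend on $h$. Almost surely it belongs to $C^\infty(\ol{\Omega_T})$, vanishes on $\partial\Omega$, and tends to zero in $C^\infty$ as $M_0\to\infty$. In both cases Theorem~\ref{stab} holds almost surely, with a constant independent of $h$.

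\begin{theorem}\label{main}
Let $1<\beta<2$, and let $R_m=R_m(h)$ satisfy
\[
hR_m\to\infty,\qquad R_m\le h^{-\beta}.
\]
Take any of Methods I--III, any data $\bu_0,\bB_0,\mathbf f,\bg$, and either perturbation. Then the following statements hold almost surely.
\begin{enumerate}
\item[(a)] For every compact $\cK\subset\cU$ and all sufficiently small $h$,
\[
\operatorname{meas}\{(x,t)\in\Omega_T:\ \ol\bu_h(x,t)\in\cK\}\le h^{(2-\beta)/4}.
\]
\item[(b)] If $\cU$ contains a punctured ball $\{0<|\bU|\le a_0\}$, then
\[
\ol\bu_h\to\mathbf 0\quad\text{in }L^2(\Omega_T).
\]
\item[(c)] For each $R_m$ let $(\bu,\bB)$ be any Leray--Hopf solution of \eqref{pde}--\eqref{bc}. Suppose that $\bu_0\in\cU$ on a set of positive measure, or that (b) applies and $\bu_0\ne\mathbf 0$. Then
\[
\liminf_{h\to0}\|\ol\bu_h-\bu\|_{L^2(\Omega_T)}>0 .
\]
\end{enumerate}
\end{theorem}

The next theorem, proved in Section~\ref{s4}, describes $\cU$. It holds for all $\sigma>0$ and $\alpha\in[\frac12,1]$.

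\begin{theorem}\label{sets}
\begin{enumerate}
\item[(a)] On the uniform mesh with $k=1$ and $\iota=0$, we have $\cU=\R^3\setminus\{0\}$ for Methods I--III.
\item[(b)] On the uniform mesh with $k=1$ and $\iota=1$, the set $\cU$ contains all vectors with $0<|\bU|<c/\sigma$ in an open double cone around $(1,1,1)$, for Methods I--III.
\item[(c)] For every $k\ge1$ there is a periodic mesh on which $\cU$ contains a punctured ball, for Methods I and II and both values of $\iota$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under (P1) we may take $\bB_0=\bg=\mathbf 0$ and any smooth solution $\bu$ of the Navier--Stokes equations. The exact solution is then independent of $R_m$, so the failure is not caused by singularities or layers. Under (P2), every smooth source is a $C^\infty$ limit of sources for which the method fails in exact arithmetic, along the whole sequence of meshes.
\end{remark}

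\subsubsection{Quiet boxes and two lemmas}

Fix a compact set $\cK\subset\cU$. For $\bU\in\cK$ and small $h$ we have $\rho\ge\rho_0>1$, and $\sK^{-1}$ is uniformly bounded. The Schur form of the symbol of $\sG$ gives
\begin{equation}\label{power}
\|\sG^n\|\le C(n+1)^d\rho^n .
\end{equation}
In the two lemmas below $h$ is small and $\bU\in\cK$. The constants do not depend on $h$, $\bU$ or the data. Put
\[
N=\lceil\log^4h\rceil,\qquad \delta=N^{-2d-2},\qquad \ell=N^{d+2},\qquad R=N^{3d+8}.
\]
A \emph{box} is a cube $Q\subset\ol\Omega$ made of $R^3$ cells, together with time levels $n_0,\dots,n_0+N$. Let $\Gamma$ be the outermost layer of cells of $Q$, and let $Q^\circ$ be the rest.

We drop the subscript $h$ and write $\bj^n=hJ_h\bB^n$ and $\bH^n=H_h\bB^n$. We define $\bE^n$ by \eqref{E} in Methods II and III, and put $\bE^n=\mathbf 0$ in Method I. The box is \emph{$\bU$-quiet} if on $Q$
\begin{equation}\label{quiet}
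\begin{aligned}
&|\bu^n|,\ |\bB^n|,\ |\bj^n|,\ |\bH^n|\le h^{-1/5}&&(n_0\le n\le n_0+N),\\
&|p^n|,\ |\bE^n|\le h^{-4},\qquad |\ol\bu^n-\bU|\le\delta&&(n_0<n\le n_0+N).
\end{aligned}
\end{equation}
In both lemmas we rescale $x$ and $t$ by $h$, so that cells have side one, and we take $n_0=0$. Let $\mathcal G$ be the space of real piecewise $\mathbb P_k^3$ fields supported in $Q^\circ$. Put $\sS_n=\sigma\sG^{n-1}\sK^{-1}J^*$, the response of \eqref{frozen} at step $n$ to a source at step one.

\begin{lemma}\label{grow}
There is a subspace $\mathcal G_+\subset\mathcal G$ of dimension at least $\frac12R^2N^2$ on which $\|\sS_N\be\|\ge c\rho^N\|\be\|$.
\end{lemma}

\begin{proof}
Choose a Bloch wave $\bb$, of unit norm on a cell, with $\sG\bb=\mu\bb$ and $|\mu|=\rho$. The field $\be_0=(\bU\times H\bb-\eta J\bb)/(\mu-1)$ is a bounded piecewise $\mathbb P_k^3$ Bloch wave. By \eqref{frozen}, $\sS_1\be_0=\bb$.

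Let $\varphi:\Z^3\to\mathbb C$ be piecewise trilinear on a grid of spacing $\ell$, and let it vanish outside $Q$ and within distance $\ell$ of $\partial Q$. These functions form a space of dimension $(R/\ell-3)^3\ge\frac12R^2N^2$. Their first differences have $\ell^2$ norm at most $C\ell^{-1}\|\varphi\|_{\ell^2}$. Let $\varphi\bb$ denote $\bb$ with the unknowns of cell $m$ multiplied by $\varphi(m)$, and define $\varphi\be_0$ likewise. The symbols are Lipschitz in $\theta$, so Plancherel's theorem gives
\[
\|\sS_1(\varphi\be_0)-\varphi\bb\|+\|\sG(\varphi\bb)-\mu\varphi\bb\|\le C\ell^{-1}\|\varphi\|_{\ell^2}.
\]
By \eqref{power},
\[
\|\sS_N(\varphi\be_0)-\mu^{N-1}\varphi\bb\|\le CN^{d+1}\ell^{-1}\rho^N\|\varphi\|_{\ell^2}=CN^{-1}\rho^N\|\varphi\|_{\ell^2}.
\]
Also $\|\varphi\bb\|\ge c\|\varphi\|_{\ell^2}$ and $\|\varphi\be_0\|\le C\|\varphi\|_{\ell^2}$. So the claimed inequality holds on a complex subspace of the required dimension. A real operator and its complexification have the same singular values, so it also holds on a real one.
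\end{proof}

\begin{lemma}\label{noquiet}
Under (P1) or (P2), a given box is $\bU$-quiet with probability at most $e^{-N}$.
\end{lemma}

\begin{proof}
Consider the variables $\xi_{h,n,K,a}$ for the present $h$, the first step of the box, and $K\subset Q^\circ$. Identify them with the standard Gaussian vector $\xi=\sum\xi_{h,n,K,a}\phi_{K,a}$ of $\mathcal G$. Since $J_h\bC$ is piecewise $\mathbb P_k^3$, they enter \eqref{fem2} as the source $\varepsilon\xi$, where $\varepsilon\ge e^{-\sqrt N}$. We condition on all the other random variables and on the component of $\xi$ orthogonal to $\mathcal G_+$.

\emph{Step 1: records.} For a quiet solution, list the degrees of freedom of $\bu,p,\bB,\bj,\bH,\bE$ on the closure of $\Gamma$ at levels $1,\dots,N$, rounded to multiples of $e^{-4N}$. Call this list the \emph{record}. It has $O(R^2N)$ entries of size $O(h^{-4})$, so there are at most $\exp(CR^2N^2)$ records.

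Let $\xi$ and $\xi'$ give two quiet solutions with the same record. We mark the second solution by primes. The two coincide at level $0$, and their sources differ only by $\be=\varepsilon(\xi-\xi')\in\mathcal G_+$ at step one. We shall prove that
\begin{equation}\label{diam}
\|\xi-\xi'\|\le e^{-cN}.
\end{equation}
A term is called \emph{negligible} if it is at most $h^{-C}e^{-4N}$.

\emph{Step 2: localization.} Put $\mathbf s^n=\ol\bu^n\times\wh\bH^n-\eta\ol\bj^n+\bg^n$. In Method I, equation \eqref{fem2} reads $(\bB^n-\bB^{n-1},\bC)=\sigma(\mathbf s^n,\C\bC)$, with $\bj=\C\bB$ and $\bH=\bB$. In Methods II and III it reads
\[
\bB^n-\bB^{n-1}=\sigma\C\bE^n,\qquad(\bE^n,\bF)=(\mathbf s^n,\bF),\qquad(\bj^n,\bF)=(\bB^n,\C\bF),
\]
with $\bH=\bB$ or $(\bH^n,\bF)=(\bB^n,\bF)$. All these relations are local.

Truncate the difference of each pair of fields by setting its degrees of freedom on $\partial Q$ and outside $Q$ to zero. This changes it negligibly in $Q$. Let $\bw^n$ and $\by^n$ be the truncations of $\bu^n-\bu'^n$ and $\bB^n-\bB'^n$.

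For a basis function attached to the interior of $Q$, the truncated differences satisfy the subtracted relations up to a negligible error. Any other basis function meets their support only in $\Gamma$, where they are negligible. They therefore satisfy these relations on all of $\R^3$, with negligible residuals. The mass matrices on $\R^3$ have bounded inverses. Hence the truncated differences of $\bj$ and $\bH$ equal $J\by$ and $H\by$ up to negligible terms, and
\begin{equation}\label{yeq}
\by^n=\sG\by^{n-1}+\sigma\sK^{-1}J^*(\delta_{n1}\be+\mathbf r^n)+\text{negligible},\qquad\by^0=\mathbf 0.
\end{equation}
Here $\delta_{n1}$ is the Kronecker symbol, $\mathbf r^n=(\ol\bu^n-\bU)\times H\wh\by^n+\ol\bw^n\times\wh\bH'^n$ in $Q$, and $\mathbf r^n=\mathbf 0$ elsewhere.

\emph{Step 3: the velocity.} Subtract the two momentum equations and test with $\ol\bw^n$. The rescaled viscosity is $(hR_e)^{-1}$. The pressure term is negligible, because the truncated pressure difference is an admissible test function in the divergence constraint. Of the convection terms only $b(\wh\bw^n;\ol\bu'^n,\ol\bw^n)$ remains, by skew symmetry. Let $y_n=\max_{i\le n}\|\by^i\|$. From \eqref{quiet} and inverse inequalities,
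\[
\frac{\|\bw^n\|^2-\|\bw^{n-1}\|^2}{2\sigma}+\frac{\|\nabla\ol\bw^n\|^2}{hR_e}
\le Ch^{-1/5}\big(\|\wh\bw^n\|+y_n\big)\|\ol\bw^n\|_{H^1}+\text{negligible}.
\]
Poincar\'e's inequality in $Q$ gives $\|\ol\bw^n\|_{H^1}\le CR\|\nabla\ol\bw^n\|$. Thus
\[
\|\bw^n\|^2-\|\bw^{n-1}\|^2\le Ch^{3/5}R^2\big(\|\bw^n\|^2+\|\bw^{n-1}\|^2+y_n^2\big)+\text{negligible}.
\]
Since $\bw^0=\mathbf 0$ and $h^{3/5}R^2N\le h^{1/2}$, Gronwall's inequality yields $\|\bw^n\|\le Ch^{1/4}y_n+h^{-C}e^{-2N}$. Using \eqref{quiet} again and $h^{1/20}\le\delta$, we obtain
\begin{equation}\label{res}
\|\mathbf r^n\|\le C\delta y_n+e^{-N}.
\end{equation}

\emph{Step 4: the magnetic field.} Let $Y=\max_{n\le N}\rho^{-n}\|\by^n\|$, so that $y_n\le\rho^nY$. By \eqref{yeq}, \eqref{res} and \eqref{power},
\[
\rho^{-n}\|\by^n-\sS_n\be\|\le CN^{d+1}(\delta Y+e^{-N}),\qquad1\le n\le N.
\]
It follows first that $Y\le CN^d\|\be\|+CN^{d+1}e^{-N}$. Then Lemma~\ref{grow} gives
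\[
\rho^{-N}\|\by^N\|\ge(c-CN^{2d+1}\delta)\|\be\|-CN^{d+1}e^{-N}.
\]
Now $N^{2d+1}\delta=N^{-1}$, and $\|\by^N\|\le h^{-1}$ by \eqref{quiet}. Hence $\|\be\|\le e^{-c'N}$. Dividing by $\varepsilon\ge e^{-\sqrt N}$ proves \eqref{diam}.

\emph{Step 5: the probability.} A subset of $\R^D$ of diameter $r$ has standard Gaussian measure at most $r^D$. Applying this in $\mathcal G_+$ to each record, we bound the conditional probability of a quiet box by
\[
\exp(CR^2N^2)\exp(-\tfrac c2R^2N^3)\le e^{-N}.\qedhere
\]
\end{proof}

\subsubsection{The proof of Theorem \ref{main}}

\begin{proof}
We return to the original variables. It suffices to prove (a) for a countable family of compact sets exhausting $\cU$, so we fix one $\cK$. Tile $\Omega_T$ by boxes, leaving out a set of measure $O(Rh)$. Choose a $\delta/2$-net in $\cK$ with $O(\delta^{-3})$ points. There are $O(h^{-4})$ boxes. By Lemma~\ref{noquiet} and the Borel--Cantelli lemma, almost surely the following holds for all small $h$: no box is $\bU$-quiet for any $\bU$ in the net.

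The bounds on $p^n$ and $\bE^n$ in \eqref{quiet} hold everywhere for small $h$. Indeed, \eqref{bound}, the inf-sup condition and inverse inequalities give $\|p^n\|+\|\bE^n\|\le Ch^{-3/2}$, and so $|p^n|+|\bE^n|\le Ch^{-3}$.

For a sequence $X^n$ of piecewise polynomials, the inverse inequality shows that the boxes in which $|X^n|$ exceeds $\lambda$ somewhere have total measure at most
\[
CR^3N\lambda^{-2}\sum_n\tau\|X^n\|^2.
\]
We discard these boxes in three cases:
\begin{itemize}
\item $X^n=\bu^n,\bB^n,\bj^n,\bH^n$ with $\lambda=h^{-1/5}$;
\item $X^n=h\nabla\ol\bu^n$ with $\lambda=\delta/(8R)$;
\item $X^n=\ol\bu^{n+1}-\ol\bu^n$ with $\lambda=\delta/(4N)$.
\end{itemize}
By \eqref{bound} and \eqref{modulus}, the measure discarded or left out is at most
\[
|\log h|^C\big(h^{2/5}+h^{(2-\beta)/3}\big)\le h^{(2-\beta)/4}.
\]
In each remaining box the oscillation of $\ol\bu_h$ is at most $\delta/2$. If $\ol\bu_h$ took a value in $\cK$ there, the box would be $\bU$-quiet for a point of the net. This proves (a).

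For (b), let $0<2a\le a_0$ and $v=\min\{(|\ol\bu_h|-a)_+,a\}$. This function vanishes on $\partial\Omega$, and its gradient is zero unless $a\le|\ol\bu_h|\le2a$. Poincar\'e's inequality in $W_0^{1,1}$ and (a) give
\[
a\operatorname{meas}\{|\ol\bu_h|\ge2a\}\le\|v\|_{L^1(\Omega_T)}
\le C\|\nabla\ol\bu_h\|_{L^2(\Omega_T)}\operatorname{meas}\{a\le|\ol\bu_h|\le2a\}^{1/2}\to0.
\]
Thus $\ol\bu_h\to\mathbf 0$ in measure. It is bounded in $L^{10/3}(\Omega_T)$ by \eqref{bound}, and (b) follows.

For (c), let $\bz=(\bu,\bB)$ and $\bz_0=(\bu_0,\bB_0)$. The energy inequality gives $\|\bz(t)\|^2\le\|\bz_0\|^2+Ct$, uniformly in $R_m\ge1$. Write the nonlinear terms in divergence form. Then $|(\bz(t)-\bz_0,\phi)|\le C_\phi t$ for every smooth compactly supported $\phi$ with solenoidal velocity part, again uniformly in $R_m$. Such fields approximate $\bz_0$ in $L^2$. Consequently
\[
\|\bz(t)-\bz_0\|^2=\|\bz(t)\|^2-\|\bz_0\|^2-2(\bz(t)-\bz_0,\bz_0)\to0\qquad(t\to0),
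\]
uniformly in $R_m$.

If (b) applies and $\bu_0\ne\mathbf 0$, this proves the claim. In the other case, $\bu_0$ lies in a compact set $\cK_0\subset\cU$ on a set of positive measure. Choose $r>0$ so that the closed $2r$-neighbourhood $\cK$ of $\cK_0$ lies in $\cU$. Then $\operatorname{dist}(\bu,\cK_0)\le r$ on a subset of $\Omega_T$ whose measure is bounded below uniformly in $R_m$. By (a), $|\ol\bu_h-\bu|\ge r$ on all but a vanishing part of that subset.
\end{proof}

\section{Examples of unstable velocities}\label{s4}

This section proves Theorem~\ref{sets}. Define operators on $\bQ$ by
\[
\cA_\bU\bA=P(\bU\times\C\bA),\qquad \cA'_\bU\bA=P(\bU\times P\C\bA).
\]
In Method I, $L_\bU=\cA_{-\bU}^*$. In Methods II and III, $J^*=\C P$, so $L_\bU$ has the same nonzero spectrum as $\cA_\bU$ and $\cA'_\bU$, respectively. In particular, \emph{the weakly and the exactly divergence free methods have the same growth rates, up to reversal of the flow}. This is a discrete form of the adjoint dynamo relation \cite{Rob}.

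If $L_\bU$ has a spectral value with positive real part, then \eqref{crit} holds for all small positive multiples of $\bU$. The same is true, uniformly, for nearby directions.

\subsection{The uniform mesh}

Let $k=1$. The map $\bA(x)\mapsto\bA(-x)$ preserves $\bQ$ and anticommutes with $\cA_\bU$ and $\cA'_\bU$. Their spectra are therefore symmetric under $\lambda\mapsto-\lambda$.

\begin{example}[Linearized time stepping]
By this symmetry and \eqref{crit} with $\iota=0$, part (a) follows once we find a nonzero spectral value for each $\bU\ne\mathbf 0$. The reflection fixes every periodic field in $\bQ$, since it preserves the seven edge moments. So the symbol of $\cA_\bU$ vanishes at $\theta=0$. At $\theta=s\bU$ it equals $s\mathsf A+O(s^2)$ for some matrix $\mathsf A$.

Let $\mathbf a\perp\bU$, $\mathbf a\ne\mathbf 0$, and let $\bA$ interpolate $\mathbf ae^{is\bU\cdot x}$. On a fixed cell $\bA=\mathbf a+O(s)$. By the commuting property of the interpolant, $\C\bA=is\bU\times\mathbf a+O(s^2)$ there. Hence $\mathsf A\mathbf a=i\bU\times(\bU\times\mathbf a)=-i|\bU|^2\mathbf a$, and the symbol has a nonzero eigenvalue for small $s\ne0$. The same argument applies to $\cA'_\bU$.
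\end{example}

\begin{example}[Fully implicit time stepping]
For part (b) it suffices to find an eigenvalue off the imaginary axis when $\bU=(1,1,1)$. Take $\theta=(t,t,t)$ and $\omega=e^{2\pi i/3}$. Consider the Bloch waves whose moment on an edge with vector $\mathbf d\in\{0,1\}^3$ and midpoint $x$ is
\[
c_{\mathbf d}\,(\omega d_1+\omega^2d_2+\omega^3d_3)\,e^{it(x_1+x_2+x_3)},
\]
where $c_{\mathbf d}=p$ on the edges of the cube and $c_{\mathbf d}=q$ on the face diagonals. The moment on the main diagonal is zero. This two-dimensional space is an eigenspace of the cyclic permutation of the axes. It is therefore invariant under $P\C$, $P(\bU\times\cdot)$ and $\cA_\bU$.

Consider the tetrahedron $K$ with vertices $0$, $\be_a$, $\be_a+\be_b$, $\be_a+\be_b+\be_c$, numbered $0,\dots,3$. With $z=e^{it/2}$, the edge moments are, up to a common phase,
\[
A_{01}=p\omega^az^{-2},\quad A_{12}=p\omega^b,\quad A_{23}=p\omega^cz^2,\quad
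A_{02}=-q\omega^cz^{-1},\quad A_{13}=-q\omega^az,\quad A_{03}=0.
\]
In the frame $(\be_a,\be_b,\be_c)$ the vertex values of $\bA$ are
\begin{align*}
V_0&=(A_{01},\,A_{02}-A_{01},\,-A_{02}),& V_1&=(A_{01},\,A_{12},\,A_{13}-A_{12}),\\
V_2&=(A_{02}-A_{12},\,A_{12},\,A_{23}),& V_3&=(-A_{13},\,A_{13}-A_{23},\,A_{23}),
\end{align*}
and
\[
\C\bA=2\operatorname{sgn}(a,b,c)\,(A_{12}+A_{23}-A_{13},\ A_{12}-A_{02}-A_{13},\ A_{01}+A_{12}-A_{02}).
\]
Use $\int_K\lambda_i\lambda_j=|K|(1+\delta_{ij})/20$ for barycentric coordinates, and sum over the six permutations $(a,b,c)$. Put $c_n=\cos(nt/2)$ and $s_n=\sin(nt/2)$. The forms $(\bA,\bA')$, $(\bU\times\C\bA,\bA')$, $(\C\bA,\bA')$ and $(\bU\times\bA,\bA')$ on a cell have the following matrices in $(p,q)$, with rows for test functions:
\begin{align*}
\mathsf m&=\frac1{20}\begin{pmatrix}27+8c_2-2c_2^2&c_1+6c_3\\c_1+6c_3&12+c_2\end{pmatrix},&
\mathsf n&=i\begin{pmatrix}\frac12s_4-\frac32s_2&-2s_1-3s_3\\-2s_3&0\end{pmatrix},\\
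\mathsf c&=\sqrt3\begin{pmatrix}s_4&0\\0&s_2\end{pmatrix},&
\mathsf u&=-\frac{i\sqrt3}5\begin{pmatrix}4c_2+2c_4&4c_1\\4c_1&c_2\end{pmatrix}.
\end{align*}
For $s_1^2=7/8$, the eigenvalues of $\cA_\bU=\mathsf m^{-1}\mathsf n$ are $20ix$, where
\[
\tfrac{6371}{32}x^2+\tfrac{349}8s_1c_1x+\tfrac12s_1^2=0.
\]
The discriminant $s_1^2(349^2/512-6371/16)$ is negative. For $t=2\pi/3$, the matrix $\cA'_\bU=\mathsf m^{-1}\mathsf u\,\mathsf m^{-1}\mathsf c$ is a nonzero imaginary multiple of
\[
\begin{pmatrix}1271&2611\\-2611&1209\end{pmatrix},
\]
whose eigenvalues are not real. This proves (b).
\end{example}

\subsection{Elements of arbitrary order}

A \emph{cluster} is a triangulated convex polytope $\Pi$. Let $\bQ^0(\Pi)$ be its N\'ed\'elec space with zero tangential trace on $\partial\Pi$. Let $\cA^\Pi_\bU$ be the operator on this space defined by the form $(\bU\times\C\bA,\bA')$.

\begin{lemma}\label{embed}
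If $\cA^\Pi_\bU$ has an eigenvalue off the imaginary axis for some $\Pi$ and $\bU$, then Theorem~\ref{sets}(c) holds for this $k$.
\end{lemma}

\begin{proof}
The operator is linear in $\bU$. By continuity and compactness there are rotated copies $\Pi_1,\dots,\Pi_r$ with the following property: for each unit vector $\bU$, some $\cA_\bU^{\Pi_i}$ has an eigenvalue with real part at least $c>0$. Scale the copies down and put them inside distinct elements of a fine uniform mesh of the cell. Extend each triangulation to its host element by placing the four vertices of that element one after another \cite[\S4.3]{DRS}. This subdivides neither $\partial\Pi_i$ nor the boundary of the host.

Take the origin inside $\Pi=\Pi_i$ and order the vertices of $\Pi$. For small $s>0$, replace the triangulation of $\Pi$ by that of $s\Pi$ together with the tetrahedra
\[
[sv_0,sv_1,sv_2,v_2],\qquad[sv_0,sv_1,v_1,v_2],\qquad[sv_0,v_0,v_1,v_2],
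\]
for each boundary triangle with vertices $v_0<v_1<v_2$. Every element has inradius at least $cs$. Hence $s\cA_\bU$ is bounded uniformly in $s$ on periodic fields, and these form a space of fixed dimension.

Let a periodic field $\bA$ be orthogonal to $\bQ^0(s\Pi)$. On $s\Pi$ it is then determined by its tangential trace. The first tetrahedron listed above has height of order one over its face in $\partial(s\Pi)$. Scaling and the polynomial trace inequality on these tetrahedra give
\[
\|\bA\|^2_{L^2(s\Pi)}\le Cs\|\bA\times\mathbf n\|^2_{L^2(\partial(s\Pi))}\le Cs\|\bA\|^2_{L^2(\Pi)}.
\]
Decompose the periodic fields into $\bigoplus_i\bQ^0(s\Pi_i)$ and its orthogonal complement. The off-diagonal blocks of $s\cA_\bU$ are $O(s^{1/2})$, and its first diagonal block is $\bigoplus_i\cA_\bU^{\Pi_i}$. For a fixed small $s$, therefore, $\cA_\bU$ has an eigenvalue with real part at least $c/(2s)$ for every unit vector $\bU$.
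\end{proof}

It remains to find a cluster for each $k$.

\begin{example}[$k=1$]
Take a bipyramid over a horizontal triangle centred at the origin, with apexes $v_-=(0,0,-a)$ and $v_+=(0,0,b)$, where $a,b>0$ and $a\ne b$. Cut it into three tetrahedra around the axis. Then $\bQ^0(\Pi)$ is spanned by $\bA=\lambda_-\nabla\lambda_+-\lambda_+\nabla\lambda_-$. For $\bU=\be_3$,
\[
(\bU\times\C\bA,\bA)=\sum_K|K|\,\frac{|\nabla\lambda_+|^2-|\nabla\lambda_-|^2}{2(a+b)}
=\frac{a-b}{2(a+b)^2}\sum_K|K|\,|\nabla(\lambda_++\lambda_-)|^2\ne0.
\]
\end{example}

\begin{example}[$k=2$]
Glue two regular tetrahedra along a face with vertices $0,1,2$. Then $\bQ^0(\Pi)$ consists of the fields $\bA_c=\sum_ic_i\lambda_j\lambda_l\nabla\lambda_i$ with $\sum c_i=0$, where $\{i,j,l\}=\{0,1,2\}$. Let $\bU\ne\mathbf 0$ be parallel to the face, and put $u_i=\bU\cdot\nabla\lambda_i$, so that $\sum u_i=0$. We have
\[
\bU\times\C\bA_c=\sum_{i\ne j}u_i(c_i-c_j)\lambda_l\nabla\lambda_j,\qquad\nabla\lambda_i\cdot\nabla\lambda_j=\kappa(4\delta_{ij}-1)/3
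\]
with $\kappa>0$. Integration gives
\[
(\bU\times\C\bA_c,\bA_{c'})=-\frac{\kappa|\Pi|}{120}\sum_iu_ic_ic_i'.
\]
This form is symmetric and nonzero, so $\cA_\bU^\Pi$ has a nonzero real eigenvalue.
\end{example}

\begin{example}[$k\ge3$]
We show that $\operatorname{tr}\cA_\bU^\Pi<0$ for a single elongated tetrahedron.

\emph{Reduction to a triangle.} Let $K=\{y>0,\ z>0,\ |x|<1-y-z\}$. Obtain $\Pi$ by stretching the $y$ and $z$ axes by $\epsilon^{-1/2}$ and $\epsilon^{-1}$, and let $\bU$ be the image of $\be_2$. Pulled back to $K$, the mass form and the advection form are, up to a common factor,
\[
\sum_{i=1}^3\epsilon^{i-1}(A_i,A_i'),\qquad
(\partial_xA_2-\partial_yA_1,A_1')+\epsilon^2(\partial_zA_2-\partial_yA_3,A_3').
\]
Let $F_i\subset\bQ^0(K)$ be the fields whose first $i-1$ components vanish. Let $W_i\subset F_i$ consist of the fields whose $j$th component is orthogonal to the $j$th components of $F_j$, for all $j>i$. Then $\bQ^0(K)=W_1\oplus W_2\oplus W_3$. Choose a basis of $W_i$ with orthonormal $i$th components, and divide the corresponding rows of both matrices by $\epsilon^{i-1}$.

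As $\epsilon\to0$, the mass matrix tends to the identity. In the limit $W_2$ contributes nothing to the trace. Neither does $W_3$, because there $(\partial_yA_3,A_3)=0$ by the boundary conditions. The trace thus tends to the sum of
\begin{equation}\label{tr}
(\partial_xA_2-\partial_yA_1,A_1)
\end{equation}
over the basis of $W_1$.

By \cite{AFW}, $\bQ^0(K)$ consists of the fields $\sum_ip_i\big(\prod_{j\ne i}\lambda_j\big)\nabla\lambda_i$ with $p_i\in\mathbb P_{k-3}$ and $\sum p_i=0$. Take $\lambda_3=z$. Then $p_3$ does not affect $(A_1,A_2)$, and $p_0,p_1,p_2$ are arbitrary. Let $Z_m$ be the fields in $\mathbb P_m^2$ on the triangle $\{y>0,\ |x|<1-y\}$ with zero tangential trace. In the variables $z$ and $(x,y)/(1-z)$, the pairs $(A_1,A_2)$ form the space
\[
\sum_{m=2}^{k-1}z(1-z)^m\mathbb P_{k-1-m}\otimes Z_m=\bigoplus_{m=2}^{k-1}q_m\otimes Z_m .
\]
Here the $q_m(z)$ are obtained by orthonormalizing the nested spaces $z(1-z)^m\mathbb P_{k-1-m}$, starting from the smallest, with the weight $(1-z)^2$. The limit of the trace is therefore $\sum_mT_m\int_0^1q_m^2(1-z)\,dz$, where $T_m$ is the analogous sum of \eqref{tr} for $Z_m$. We prove that $T_m<0$ for all $m\ge2$.

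\emph{A formula for $T_m$.} Put $s=1-y$, $r=x/s$ and $\langle f,g\rangle=\int_0^1fg\,s\,ds$. The Jacobi polynomials give an orthonormal basis of $\mathbb P_m[s]$,
\[
R_l=\varrho_l\,s^lP^{(0,2l+2)}_{m-l}(2s-1),\qquad \varrho_l=R_l(1)=\sqrt{2l+2},\qquad0\le l\le m.
\]
The polynomials of degree $m$ on the triangle are $\bigoplus_lR_l\otimes\mathbb P_l[r]$. The boundary conditions are $A_1=0$ at $s=1$ and $A_2=\pm A_1$ at $r=\pm1$. They force $A_1=0$ at $s=0$.

Let $\pi_i$ be the orthonormal Legendre polynomials on $(-1,1)$, and put $i'=\max\{i,1\}$. The admissible $A_1$ are spanned by the functions $\pi_i(r)f(s)$ with $0\le i\le m$, $f\in\operatorname{span}\{R_l:l\ge i'\}$ and $f(1)=0$. The corresponding $A_2$ must be orthogonal to all polynomials of degree $m$ that vanish at $r=\pm1$. It is
\[
A_2=\pi_i(1)\sum_l\frac{\langle f,R_l\rangle R_l}{\kappa_{il}}\sum_{n\le l,\ n-i\text{ odd}}\pi_n(1)\pi_n,
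\qquad
\kappa_{il}=\begin{cases}(l+1)(l+2)/4,&l-i\text{ odd},\\ l(l+1)/4,&l-i\text{ even}.\end{cases}
\]
Integration by parts turns \eqref{tr} into $\pi_i(1)^2\int_0^1f^2ds-(A_2,\partial_xA_1)$. Since $\pi_i(1)^2=i+\frac12$ and $\pi_i'(1)=\frac12i(i+1)\pi_i(1)$, this equals
\begin{equation}\label{w}
\sum_lw_{il}\langle f,R_l\rangle\langle R_l,f/s\rangle,\qquad w_{il}=\frac{2i+1}2\Big(1-\frac{i(i+1)}{2\kappa_{il}}\Big).
\end{equation}
For $l\ge1$, the sum of $w_{il}$ over $i\le l$ with $l-i$ even is $-(l+2)/2$, and the sum with $l-i$ odd is $l/2$. So $\sum_{i=0}^lw_{il}=-1$.

The symmetric matrix $\gamma_{ln}=\langle R_l,R_n/s\rangle$ is tridiagonal, because $R_l\perp s^{l+1}\mathbb P_{m-l-1}$. The entry $\gamma_{l,l+1}$ is the ratio of the lowest coefficients of $R_{l+1}$ and $R_l$. Put $S_i=\sum_{l\ge i}\varrho_l^2=(m+1-i)(m+i+2)$. The identity $P_n^{(0,b)}(-1)=(-1)^n\binom{n+b}n$ gives
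\[
\varrho_l\varrho_{l+1}\gamma_{l,l+1}=-\frac{S_{l+1}}{2l+3}.
\]
Evaluating $R_l/s$ at $s=1$ gives $\sum_n\varrho_n\gamma_{nl}=\varrho_l$ for $l\ge1$. It follows that
\[
\gamma_{ll}=\frac12+\frac{(2m+3)^2}{2(2l+1)(2l+3)},\qquad\sum_{l=1}^m\gamma_{ll}=m+\frac{m^2}3.
\]
The constraint $f(1)=0$ removes the direction $\sum_{l\ge i'}\varrho_lR_l$. Summing over an orthonormal basis of the admissible $f$, we find for $l\ge i'$
\[
\sum_f\langle f,R_l\rangle\langle R_l,f/s\rangle=\gamma_{ll}-\frac{\varrho_l^2}{S_{i'}}-\frac{\delta_{li'}}{2i'+1}.
\]
Insert this into \eqref{w}, and use $w_{0l}=\frac12$ and $w_{ii}=-\frac{2i+1}2$ for $i\ge1$. The result is
\[
T_m=-\frac{5m^2+9m+4}6+\sum_{i=1}^m(2i+1)\vartheta_i,\qquad
\vartheta_i=\frac{i(i+1)}{4S_i}\sum_{l=i}^m\frac{\varrho_l^2}{\kappa_{il}}.
\]

\emph{The sign.} We have $\varrho_l^2/\kappa_{il}\le8/l$. By convexity, $\sum_{l=i}^m1/l\le\frac12(m+1-i)(1/i+1/m)$. Hence
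\[
\vartheta_i\le\frac{(i+1)(m+i)}{m(m+i+2)}\le\frac{i+1}{m+1},
\]
and the last inequality is strict for $i<m$. For $m\ge2$ we conclude that
\[
T_m<-\frac{m^2-2m+4}6+\frac m{m+1}\le0.
\]
So the trace is negative for small $\epsilon$. With Lemma~\ref{embed}, this completes the proof of Theorem~\ref{sets}.
\end{example}

\section{Conclusions and remarks}\label{s5}

Energy preservation, the exact divergence constraint and conservation of magnetic helicity do not, even together, prevent nonphysical solutions of the incompressible MHD equations. When $h^{-1}\ll R_m\ll h^{-2}$, the computed flow is expelled from every velocity at which the mesh acts as a dynamo. If all small velocities are of this kind, the computed fluid does not move. The weakly and the exactly divergence free methods have the same spurious growth rates, so the choice between them does not decide the matter.

There is no conflict with the estimates of \cite{GQ,GQS,BHM}, which keep $R_m$ fixed. For a given $\cK$, the proof of Theorem~\ref{main}(a) needs only that $hR_m$ exceed a fixed constant. The growth in Theorem~\ref{sets}(a) is obtained from the lagged magnetic field, while that in (b) and (c) comes from the spatial discretization. Some perturbation is necessary in general, since $\bB_h$ vanishes identically when $\bB_h^0=\bg=\mathbf 0$.

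We have assumed periodic meshes, $\tau=\sigma h$ and fixed $R_e$. We have not determined $\cU$ for higher order elements on the uniform mesh, or for Method III with $k\ge2$. The range $R_m\ge h^{-2}$ is also open, because \eqref{modulus} gives no information there. The stabilized methods of \cite{BDV,DDP,BGPZ,Yu} are not covered by our results, which show why such stabilization is needed.

\end{document}
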